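\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bF}{\mathbb F}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\be}{\mathbf e}
\newcommand{\elem}{\varepsilon}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\spn}{span}

\title{Excluding a line from real-representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\ell\ge3$ and all sufficiently large $r$, we show that the largest simple rank-$r$ real-representable matroids with no $U_{2,\ell+2}$-minor are formed by the directions of centrally symmetric point sets. They have $(r+k)^2-\gamma$ elements, where $k=\Theta(\ell)$ and $\gamma$ are given by an optimization problem on $O(\ell)$ points. We evaluate $k$ for $\ell\le10$ and $\gamma$ for $\ell\le6$. For $\ell=4,5,6$ the maximum is $r^2$, $r^2+2r-2$ and $r^2+2r-1$, respectively. The results hold over every subfield of $\bR$. For each $\ell\ge4$, only the leading term was previously known.
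\end{abstract}

\section{Introduction}

Much of extremal matroid theory grew from a question of Kung \cite{Kung}.

\begin{problem}\label{prob:Kung}
How many elements can a simple rank-$r$ matroid in a given class have, and which matroids attain this number?
\end{problem}

For a minor-closed class, the answer is finite in every rank exactly when the class omits some line $U_{2,\ell+2}$. Boretsky and Walsh \cite{BW} solved the problem for positroids with no $U_{2,\ell+2}$-minor, and Chen and Li \cite{CL} extended their bound $\ell(r-1)+1$ to gammoids. Both classes are small parts of the class of $\bR$-representable matroids. As noted in \cite{BW}, the problem is open for that whole class, and also over $\mathbb Q$. We treat both fields in large rank.

Fix a subfield $\bF$ of $\bR$ and an integer $\ell\ge3$. A \emph{symmetric set} is a set $X=\{0,\pm x_1,\dots,\pm x_m\}$ of $2m+1$ vectors over $\bF$. A \emph{direction} of $X$ is a one-dimensional subspace spanned by a difference of two points of $X$. The directions form a simple matroid $D(X)$. If $X$ spans a space of dimension $d$, then its \emph{nullity} and \emph{defect} are
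\[
k(X)=m-d\qquad\text{and}\qquad\gamma(X)=m^2-|D(X)|.
\]
Call $X$ \emph{admissible} if $d\ge2$ and $D(X)$ has no $U_{2,\ell+2}$-minor. Let $k_\ell$ be the largest nullity of an admissible set, and let $\gamma_\ell$ be the smallest defect of an admissible set of nullity $k_\ell$. We suppress $\bF$ from this notation.

\begin{theorem}\label{thm:main}
For all sufficiently large $r$, the maximum number of elements of a simple rank-$r$ $\bF$-representable matroid with no $U_{2,\ell+2}$-minor is
\[
(r+k_\ell)^2-\gamma_\ell.
\]
Moreover, the matroids of this size are precisely the matroids $D(X)$ with $X$ admissible of dimension $r$, nullity $k_\ell$ and defect $\gamma_\ell$.
\end{theorem}

We obtain Theorem \ref{thm:main} from a structural result, Theorem \ref{thm:structure}. Our second theorem concerns the two constants.

\begin{theorem}\label{thm:values}
The following hold over every subfield $\bF$ of $\bR$.
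\begin{enumerate}[(i)]
\item We have $\lfloor\frac{\ell-3}{2}\rfloor\le k_\ell\le21\ell$ and $0\le\gamma_\ell\le16k_\ell^2$. Some admissible set with $m\le5k_\ell+2$ has nullity $k_\ell$ and defect $\gamma_\ell$.
\item If $\ell\le10$, then $k_\ell=\lfloor\frac{\ell-3}{2}\rfloor$.
\item We have $\gamma_3=\gamma_4=0$, $\gamma_5=3$ and $\gamma_6=2$.
\end{enumerate}
\end{theorem}

So for small $\ell$ and large $r$ the maximum is as follows.
\[
\begin{array}{c|ccccc}
\ell&3,4&5&6&7,8&9,10\\ \hline
\text{size}&r^2&r^2+2r-2&r^2+2r-1&r^2+4r+O(1)&r^2+6r+O(1)
\end{array}
\]
Over $\bR$, part (i) and Tarski's decision procedure make both constants computable for every $\ell$. We have not found a closed formula for all $\ell$, although we conjecture that (ii) always holds.

The closest earlier result is the following theorem. Our proof uses its second part.

\begin{theorem}[Geelen, Nelson, Walsh \cite{GNW}]\label{thm:GNW}
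Let $\ell\ge3$, and let $M$ be a simple rank-$r$ matroid with no $U_{2,\ell+2}$-minor. If $M$ is $\bC$-representable and $r$ is sufficiently large, then $|M|\le(\ell-1)\binom r2+r$. If $M$ is $\bR$-representable, then $|M|\le r^2+cr$ for every $r$, where $c$ depends only on $\ell$.
\end{theorem}

Kroeker and Lund \cite{KL} recently proved the complex bound in every rank. That bound settles the real problem for $\ell=3$, but its leading term is too large when $\ell\ge4$.

Theorem \ref{thm:main} also has a counterpart for exponentially dense classes, where Geelen and Nelson \cite{GN-exp} showed that projections of projective geometries are eventually extremal. Here the same role is played by projections of the Dowling geometry over the group of order $2$. Geelen, Gerards and Whittle \cite[Conjecture 7.4]{GGW} predicted that the extremal function of a quadratically dense class is eventually a polynomial, and Theorem \ref{thm:main} identifies this polynomial for our classes.

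Our starting point is the comparison of squared inner products in isotropic position, as used by de Borbon and Panov \cite{dBP} and by Kroeker and Lund \cite{KL}. For us this comparison is nearly tight, and we turn the resulting approximate information about angles into exact coordinates.

The paper is organized as follows. Section \ref{sec:prelim} collects notation and known results. Section \ref{sec:examples} constructs the extremal matroids. In Section \ref{sec:Dowling} we find most of a Dowling geometry inside a dense matroid, and in Section \ref{sec:proof} we use it to prove Theorem \ref{thm:main}. Section \ref{sec:constants} proves Theorem \ref{thm:values}, and Section \ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids}

We follow Oxley \cite{Oxley}. Let $\cM$ be the class of $\bF$-representable matroids with no $U_{2,\ell+2}$-minor, and put $\nu=\lfloor\frac{\ell-1}{2}\rfloor$. From now on, constants in $O(\cdot)$ depend only on $\ell$. Writing $\elem(N)$ for the number of points of $N$, Theorem \ref{thm:GNW} gives
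\begin{equation}\label{eq:density}
\elem(N)\le r(N)^2+c\,r(N)\qquad\text{for all }N\in\cM.
\end{equation}
In particular, a flat of bounded rank has a bounded number of points.

We view a simple matroid $M\in\cM$ as a spanning set of one-dimensional subspaces of an $\bF$-vector space $V$. A vector \emph{is in} $M$ if it spans an element. If a subspace $U$ is spanned by elements, then $M/U$ denotes the corresponding contraction, represented in $V/U$. A line is \emph{long} if it has at least three points, and is a \emph{triangle} if it has exactly three. The \emph{loss} of an element $e$ is
\[
\lambda(e)=|M|-\elem(M/e)=1+\sum_{L\ni e}(|L|-2),
\]
where the sum is over the lines through $e$.

We need four more known results.

\begin{theorem}[Geelen, Whittle \cite{GW}]\label{thm:GW}
For each $t$ there is a constant $C=C(\ell,t)$ such that every $N\in\cM$ with $\elem(N)>C\,r(N)$ has an $M(K_{t+1})$-minor.
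\end{theorem}

\begin{theorem}[Dvir, Saraf, Wigderson \cite{DSW}]\label{thm:DSW}
Suppose that a complex matrix with $n$ columns has at most $q$ nonzero entries in each row and at least $K$ in each column, and that the supports of any two columns share at most one row. Then its rank is at least $n-nq(q-1)/K$.
\end{theorem}

\begin{theorem}[Barthe \cite{Barthe}; see also \cite{AKS}]\label{thm:Barthe}
Suppose that $n$ nonzero vectors span $\bR^\rho$, and that each nonzero proper subspace $W$ contains fewer than $n\dim(W)/\rho$ of them. Then, for some inner product, the corresponding unit vectors $v_i$ satisfy $\sum_i\langle v_i,x\rangle^2=\frac n\rho\|x\|^2$ for all $x$.
\end{theorem}

\begin{theorem}[Ungar \cite{Ungar}; Pach, Pinchasi, Sharir \cite{PPS}]\label{thm:directions}
A non-collinear set of $2m+1$ points in $\bR^2$ determines at least $2m$ directions. A non-coplanar set of $2m+1\ge7$ points in $\bR^3$ determines at least $4m-3$ directions.
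\end{theorem}

\subsection{Symmetric sets}

The \emph{roots} of $\bF^m$ are the $m^2$ vectors $\be_i$ and $\be_i\pm\be_j$ with $i<j$, considered up to sign. They represent the rank-$m$ Dowling geometry over the group of order $2$. For a symmetric set $X=\{0,\pm x_1,\dots,\pm x_m\}$, consider the linear map $\be_i\mapsto x_i$. The vectors in its kernel are the \emph{relations} of $X$. They form a space of dimension $k(X)$ that contains no root. The images of the roots span the directions of $X$, so $\gamma(X)\ge0$.

\begin{lemma}\label{lem:defect}
Let $X$ have nullity $k$, and let $S_j$ be the union of the supports of the relations with at most $j$ nonzero entries. Then $|S_j|\le jk$. If two distinct roots give the same direction, then the union of their supports is the support of a relation. The defect depends only on the relations with at most four nonzero entries, and is at most $16k^2$.
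\end{lemma}
\begin{proof}
The relations with at most $j$ nonzero entries are spanned by at most $k$ of their number, so $|S_j|\le jk$. Suppose that $\alpha-\tau\beta$ is a relation, where $\alpha,\beta$ are distinct roots and $\tau\ne0$. If a coordinate cancels, then $\alpha-\tau\beta$ is a nonzero multiple of a root, which is impossible. So its support is the union of the supports of $\alpha$ and $\beta$. Both roots are therefore among the $|S_4|^2$ roots supported in $S_4$, and the lemma follows.
\end{proof}

If $U$ is spanned by directions of $X$, then the image $X/U$ of $X$ modulo $U$ is a symmetric set, called a \emph{contraction} of $X$. Clearly $D(X/U)\cong\si(D(X)/U)$. So a symmetric set of dimension at least two is admissible exactly when each of its two-dimensional contractions has at most $\ell+1$ directions.

\begin{lemma}\label{lem:ray}
A one-dimensional contraction of an admissible set has at most $2\nu+1$ points.
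\end{lemma}
\begin{proof}
It is obtained by contracting a direction of a two-dimensional contraction, say with $2m+1$ points. Hence it has at most $2m-1$ points. Theorem \ref{thm:directions} gives $2m\le\ell+1$, so $m-1\le\nu$.
\end{proof}

\section{The extremal examples}\label{sec:examples}

In this section we show that the dimension of an admissible set can be changed without changing its nullity or defect. Write $X^+=X\cup\{\pm x\}$, where $x$ is a new vector outside $\spn X$.

\begin{lemma}\label{lem:up}
If $X$ is admissible, then $X^+$ is admissible and has the same nullity and defect.
\end{lemma}
\begin{proof}
The relations are unchanged, so the nullity and defect are unchanged. Let $X^+/U$ be a two-dimensional contraction. If $U\subseteq\spn X$, then $X^+/U=(X/U)^+$. This set has $|X/U|+1\le2\nu+2\le\ell+1$ directions by Lemma \ref{lem:ray}. Otherwise $U$ contains $x-y$ for some $y\in X$. Contracting that direction gives a copy of $X$, so $X^+/U$ is a contraction of $X$.
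\end{proof}

An admissible set of nullity $k$ and defect $\gamma$ therefore gives, for every large $r$, a simple rank-$r$ member of $\cM$ with $(r+k)^2-\gamma$ elements. By \eqref{eq:density}, this shows that $k_\ell$ is finite. It also proves the lower bound in Theorem \ref{thm:main}.

\begin{example}\label{ex:line}
The planar set $\{0,\pm\be_1,\pm2\be_1,\dots,\pm\nu\be_1,\pm\be_2\}$ has $2\nu+2$ directions, so it is admissible. Its nullity is $\nu-1=\lfloor\frac{\ell-3}2\rfloor$. The resulting rank-$r$ matroid consists of the roots of $\bF^r$ and the vectors $\be_i\pm j\be_1$ with $2\le i\le r$ and $2\le j\le\nu$.
\end{example}

\begin{lemma}\label{lem:down}
For every admissible set of nullity $k$, there is one with the same nullity and defect and with $m\le5k+2$.
\end{lemma}
\begin{proof}
Suppose that $m>5k+2$, so the dimension is at least three. Choose $i\notin S_5$ and contract $x_i$. The relations among the other vectors are obtained from the old relations by deleting coordinate $i$. By the choice of $i$, those with at most four nonzero entries are unchanged. In particular, no root becomes a relation. So $m$ drops by one while the nullity and defect stay the same, and we can repeat.
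\end{proof}

\section{Finding a Dowling geometry}\label{sec:Dowling}

We begin with two bounds on long lines. The first is a real version of the treatment of doubled cliques in \cite{GNW}.

\begin{lemma}\label{lem:star}
Let $e$ be an element of a simple matroid $M\in\cM$. Let $Z$ be the set of long lines through $e$, regarded as points of $M/e$. Then $|Z|=O(r_{M/e}(Z))$.
\end{lemma}
\begin{proof}
Let $t=(\ell+1)^2$. By Theorem \ref{thm:GW}, it suffices to show that $\si(M/e)|Z$ has no $M(K_{t+1})$-minor. Suppose that it has one, obtained by contracting an independent set. In $M$, contract one element other than $e$ from each line in that set. The lines corresponding to edges of $K_{t+1}$ remain long.

Identify $e$ with a vector spanning it. Since $M(K_{t+1})$ is uniquely representable, there are vectors $v_1,\dots,v_t$ in this minor, independent modulo $e$, with the following property. For each $i<t$ there are scalars $\alpha_i<\beta_i$ such that $v_{i+1}-v_i+\alpha_ie$ and $v_{i+1}-v_i+\beta_ie$ are in the minor. The numbers $\sum_{i<j}(\beta_i-\alpha_i)$ for $1\le j\le t$ are distinct. So one of the sequences $\sum_{i<j}\alpha_i$ and $\sum_{i<j}\beta_i$, say the first, takes at least $\ell+1$ values. Contract all of the vectors $v_{i+1}-v_i+\alpha_ie$. Then $v_j$ becomes $v_1-(\sum_{i<j}\alpha_i)e$, and together with $e$ these vectors give $\ell+2$ points on a line, a contradiction.
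\end{proof}

\begin{lemma}\label{lem:four}
A simple matroid $M\in\cM$ has $O(|M|)$ lines with at least four points.
\end{lemma}
\begin{proof}
For a represented simple matroid $N\in\cM$, let $s(N)$ be the dimension of the span of the tensors $v\otimes v$ with $v$ in $N$. We first show that $|N|\le Cs(N)$ for a constant $C$. Take a vector $e$ in $N$, and define $Z$ as in Lemma \ref{lem:star}. Reduction modulo $e$ maps this span onto the corresponding span for $\si(N/e)$. The squares of three collinear points span all symmetric tensors on their line. So the kernel contains $e\otimes e$, and it contains $e\otimes v+v\otimes e$ whenever $v$ is on a long line through $e$. Hence
\[
s(N)\ge s(\si(N/e))+1+r_{N/e}(Z).
\]
Since $\lambda(e)\le1+(\ell-1)|Z|$, Lemma \ref{lem:star} and induction give $|N|\le Cs(N)$.

Suppose that $M$ has more than $K|M|$ lines with at least four points, and choose a four-element subset of each. By repeatedly discarding an element that is in fewer than $K$ surviving subsets, we find a nonempty set $S$ in which every element is in at least $K$ chosen subsets of $S$. Each subset gives a dependency among the tensors $v\otimes v$ with four nonzero coefficients. Theorem \ref{thm:DSW}, applied to the matrix of these dependencies, gives $s(M|S)\le12|S|/K$. Thus $K\le12C$.
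\end{proof}

\begin{definition}
A simple rank-$r$ matroid $M\in\cM$ is \emph{critical} if $|M|\ge r^2$ and $\lambda(e)\ge2r-1$ for every element $e$.
\end{definition}

For the rest of this section, $M$ is critical, is represented in $V$, and has sufficiently large rank $r$. For a graph whose vertices are vectors, call edges $b_1b_2$ and $b_3b_4$ \emph{parallel} if $b_1-b_2$ and $b_3-b_4$ are proportional.

\begin{lemma}\label{lem:graph}
There is a graph $G$ on a set $B\subseteq V$, with $2r-O(1)\le|B|\le2r$, such that the following hold.
\begin{enumerate}[(i)]
\item There are $O(r)$ non-edges, and each vertex is in at most $r/2$ of them.
\item If $bb'$ is an edge, then $b-b'$ is in $M$.
\item A subspace of dimension $j\ge1$ contains $O(j^2)$ points of $B$.
\item No three pairwise adjacent vertices lie on an affine line. Any two disjoint parallel edges can be labelled $b_1b_2$ and $b_3b_4$ so that $b_1b_3$ and $b_2b_4$ are non-edges.
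\end{enumerate}
\end{lemma}
\begin{proof}
Among the nonempty flats that maximize $|F|/r(F)$, let $F$ be minimal. By \eqref{eq:density},
\[
r\le|F|/r(F)\le r(F)+c\le r+c.
\]
So $|F|\ge r(r-c)$, and only $O(r)$ elements lie outside $F$. Apply Theorem \ref{thm:Barthe} in the real span of $F$, obtaining an inner product and unit vectors $v_f$ for $f\in F$.

Fix a sufficiently small absolute constant $\eta>0$. We write $\approx$ for equality up to an absolute constant times $\eta$. A line of $M|F$ is \emph{good} if it is a pair $\{f,g\}$ with $|\langle v_f,v_g\rangle|\le\eta$, or a triangle in which each $|\langle v_f,v_g\rangle|$ with $f\ne g$ is within $\eta$ of $\frac12$. The other lines of $M|F$ are \emph{bad}.

\begin{claim}
There are $O(r^2)$ bad lines.
\end{claim}
\begin{proof}
A long line not contained in $F$ has two elements outside $F$, so there are $O(r^2)$ such lines. By Lemma \ref{lem:four}, there are also $O(r^2)$ lines with at least four points. Summing the losses over $F$, we see that the number $T$ of triangles in $F$ satisfies $3T\ge2r|F|-O(r^2)$.

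For a line $L$ of $M|F$, let $w(L)$ be the sum of $\langle v_f,v_g\rangle^2$ over ordered pairs of distinct elements of $L$. Then
\[
\sum_Lw(L)=|F|\left(\frac{|F|}{r(F)}-1\right)\le\tfrac32T+O(r^2).
\]
The Gram matrix of a triangle has rank two and trace three. So a triangle has $w(L)\ge\frac32$, with equality only when its three directions are at angles $\pi/3$. By compactness, a bad triangle exceeds this value by a positive amount depending only on $\eta$. A bad pair has $w(L)\ge2\eta^2$. The claim follows.
\end{proof}

Call a plane \emph{spoiled} if it is spanned by a bad line and a long line that share an element. By Lemma \ref{lem:star} there are $O(r^3)$ spoiled planes, and each has $O(1)$ elements. By averaging, some $e\in F$ is in $O(r)$ spoiled planes and is on only $O(1)$ long lines of $M$ other than good triangles. So $e$ is on at least $2r-O(1)$ good triangles. Keep at most $2r$ of them.

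Identify $e$ with a vector in $V$, and rescale the inner product so that $\|e\|=1$. For each kept triangle, choose $b\in V$ so that its other two elements are spanned by $b+e/2$ and $b-e/2$. The vector $b$ is unique up to sign, and $\|b\|^2\approx\frac34$ and $\langle b,e\rangle\approx0$. Let $B$ be the set of these vectors. Property (iii) follows from \eqref{eq:density}, since $b$ and $e$ span the triangle. Call a pair $b,b'$ \emph{spoiled} if its two triangles span a spoiled plane. There are $O(r)$ spoiled pairs.

\begin{claim}
If $b,b'$ is not spoiled, then $\langle b,b'\rangle\approx\pm\frac14$. If the sign is positive, then $b-b'$ is in $M$.
\end{claim}
\begin{proof}
By changing the sign of $b'$ we may assume that $\langle b,b'\rangle\ge0$. The line through $b+e/2$ and $b'+e/2$ is good, and the inner product of these vectors is $\approx\langle b,b'\rangle+\frac14$. So this line is a triangle and $\langle b,b'\rangle\approx\frac14$. Its third element $f$ has $v_f\approx\pm(b-b')$. The same holds for the third element $g$ on the line through $b-e/2$ and $b'-e/2$. If $f\ne g$, then the line through $f$ and $g$ is bad and the plane is spoiled. So $f=g$, and this element is the intersection of the two lines, which is spanned by $b-b'$.
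\end{proof}

Call an unspoiled pair \emph{positive} or \emph{negative} according to this sign. We now choose the signs of the vectors so that few pairs are negative. The argument is borrowed from the theory of equiangular lines; see \cite{BDKS}.

At least half of the vectors are in $O(1)$ spoiled pairs each. No five vectors are pairwise negative, since their sum would have squared norm $\approx-\frac54$. By Ramsey's theorem, there is a set $Q$ of $\lceil1/\eta\rceil$ pairwise positive vectors, each in $O(1)$ spoiled pairs. Remove from $B$ the set $Q$ and all vectors that form a spoiled pair with a member of $Q$.

Suppose that some $b\in B$ is positive with five members $q_i$ of $Q$ and negative with five members $q_i'$. Then $u=\sum_i(q_i-q_i')$ has $\|u\|^2\approx5$ and $\langle b,u\rangle\approx\frac52$, contrary to the Cauchy--Schwarz inequality. So we may choose the sign of each $b$ to make it negative with at most four members of $Q$. Let $\bar q$ be the mean of $Q$, and put $\hat b=b-\bar q$. Since $\|\bar q\|^2\approx\frac14\approx\langle b,\bar q\rangle$, we have
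\[
\|\hat b\|^2\approx\tfrac12,\qquad
\langle\hat b,\hat b'\rangle\approx
\begin{cases}0&\text{for a positive pair},\\-\frac12&\text{for a negative pair}.\end{cases}
\]
If $b'$ and $b''$ are both negative with $b$, then the pair $b',b''$ is spoiled, as otherwise $\|\hat b+\hat b'+\hat b''\|^2<0$. Let $n(b)$ and $n^*(b)$ count the negative and spoiled pairs containing $b$. It follows that $n(b')\le1+n^*(b)$ for every negative pair $b,b'$. Using $z+1/z\ge2$, twice the number of negative pairs is at most
\[
\sum_{(b,b')\text{ negative}}\frac{n(b')}{n(b)}\le\sum_b(1+n^*(b))=O(r).
\]

Let the edges of $G$ be the positive pairs, and remove the $O(1)$ vertices that are in more than $r/2$ non-edges. Now (i) and (ii) hold. For three pairwise adjacent vertices, the vectors $\hat b$ are nearly orthogonal and hence independent. Finally, let $b_1b_2$ and $b_3b_4$ be disjoint parallel edges. Then $\hat b_1-\hat b_2=\tau(\hat b_3-\hat b_4)$ with $|\tau|\approx1$. Taking inner products with each $\hat b_i$ shows that no end of either edge is adjacent to both ends of the other. So the non-edges between $\{b_1,b_2\}$ and $\{b_3,b_4\}$ include a perfect matching, which proves (iv).
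\end{proof}

The graph $G$ has about $2r^2$ edges, but they give only about $r^2$ directions. We next show that a central symmetry is responsible.

\begin{proposition}\label{prop:Dowling}
There are independent vectors $x_1,\dots,x_t\in V$, with $t\ge r-O(1)$, such that $x_i+x_j$ and $x_i-x_j$ are both in $M$ for all but $O(r)$ pairs $i<j$.
\end{proposition}
\begin{proof}
Take $G$ and $B$ from Lemma \ref{lem:graph}. Fix a constant $K$ such that
\begin{equation}\label{eq:K}
3\tbinom K2>(K+1)^2+c(K+1)\quad\text{and}\quad6K^2>(2K+1)^2+c(2K+1).
\end{equation}

\begin{claim}\label{claim:small}
A set $B_0\subseteq B$ with $|B_0|\le4K$ and affine dimension at most $j$ determines at most $j^2+cj$ directions.
\end{claim}
\begin{proof}
Any two vertices have at least $r-O(1)$ common neighbours. By (iii), for each pair $b,b'$ in $B_0$ in turn, we can choose a common neighbour $z$ outside the span of $B_0$ and the earlier choices. Contract all of the vectors $z-b$. Their span meets $\spn B_0$ trivially, and each $z-b'$ becomes $b-b'$. So the directions of $B_0$ form a minor of $M$, and \eqref{eq:density} applies.
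\end{proof}

A \emph{coincidence} is a pair of distinct parallel edges. If the edges share a vertex, then their other ends form a non-edge whose affine line contains that vertex. By (i) and (iii), there are $O(r)$ coincidences of this kind. By (iv), every other coincidence has the form $b_1b_2,b_3b_4$, where $b_1b_3$ is a non-edge and
\[
b_4-b_3=\tau(b_2-b_1),\qquad\tau\ne0.
\]

\begin{claim}
For fixed $b_1$ and $b_3$, there are $O(1)$ such coincidences with $\tau\ne-1$.
\end{claim}
\begin{proof}
Put $w=b_3-b_1$. If there are sufficiently many, then by (iii) we can choose $K$ of them, with other ends $b_1+y_i$ and $b_3+\tau_iy_i$, so that $w,y_1,\dots,y_K$ are independent. For each $i<j$, these $2K$ points determine the directions
\[
y_i-y_j,\qquad w+\tau_iy_i-y_j,\qquad w-y_i+\tau_jy_j.
\]
As $\tau_i\notin\{0,-1\}$, all $3\binom K2$ directions are distinct. This contradicts Claim \ref{claim:small} and \eqref{eq:K}.
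\end{proof}

If $\tau=-1$, then $\{b_1,b_3\}$ and $\{b_2,b_4\}$ have the same midpoint. Let $o$ be the midpoint of the largest number of pairs from $B$, and let these pairs be $o\pm x_1,\dots,o\pm x_t$.

\begin{claim}
Each point $o'\ne o$ is the midpoint of $O(1)$ pairs from $B$.
\end{claim}
\begin{proof}
Otherwise, by (iii), there are points $o\pm y_i$ and $o'\pm y_i'$ in $B$, for $1\le i\le K$, such that $o-o'$ and all of the $y_i$ and $y_i'$ are independent. Each of the two families determines $K^2$ directions, and the vectors $o-o'\pm y_i\pm y_j'$ give $4K^2$ more. This again contradicts Claim \ref{claim:small} and \eqref{eq:K}.
\end{proof}

So all but $O(r)$ coincidences are pairs of opposite sides of the parallelograms $\{o\pm x_i,o\pm x_j\}$. The number of directions given by a set of edges is at least the number of edges minus the number of coincidences among them. Hence
\[
2r^2-O(r)-2\tbinom t2\le|M|\le r^2+cr,
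\]
which gives $t\ge r-O(1)$. For all but $O(r)$ of the parallelograms, every side is an edge, and then $x_i\pm x_j$ are in $M$. Take two adjacent sides from each such parallelogram. There are only $O(r)$ coincidences among these edges, so $\spn(x_1,\dots,x_t)$ contains $r^2-O(r)$ elements of $M$. By \eqref{eq:density} its dimension is $r-O(1)$. A maximal independent subset of the $x_i$ has the required properties.
\end{proof}

\section{The main proof}\label{sec:proof}

We will use a standard variant of the Schwartz--Zippel lemma.

\begin{lemma}\label{lem:SZ}
Let $\Omega$ be a finite set. Let $\Theta\colon\Omega^m\to\bF$ be a sum of functions that each depend on at most $\delta$ coordinates. If $\Theta$ is not identically zero, then it is nonzero on at least an $|\Omega|^{-\delta}$ fraction of $\Omega^m$.
\end{lemma}
\begin{proof}
We use induction on $\delta$, and may assume that $\Theta$ is not constant. Fixing a suitable coordinate at two suitable values and subtracting gives a nonzero function of the other coordinates, which satisfies the hypothesis with $\delta-1$. Wherever it is nonzero, $\Theta$ is nonzero for some value of the fixed coordinate.
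\end{proof}

We can now prove the structural result. Its first step, a maximal contraction that keeps the Dowling geometry intact, is in the spirit of Geelen and Nelson's work on spanning cliques \cite{GN-clique}.

\begin{theorem}\label{thm:structure}
Every critical matroid of sufficiently large rank $r$ is a restriction of $D(X)$ for some admissible set $X$ of dimension $r$.
\end{theorem}
\begin{proof}
Let $M$ be critical and represented in $V$. Say that vectors $z$ and $z'$ are \emph{joined} if $z+z'$ and $z-z'$ are in $M$. Take $x_1,\dots,x_t$ from Proposition \ref{prop:Dowling}. After discarding $O(1)$ of them, we may assume that each is joined to at least $4r/5$ of the others. A subspace $U$ \emph{separates} a set $I\subseteq[t]$ if the vectors $\pm x_i$ with $i\in I$ are distinct and nonzero modulo $U$.

\begin{claim}\label{claim:separate}
If $U$ is spanned by elements of $M$ and separates a set $I$ with $|I|\ge r-O(1)$, then $\dim U=O(1)$.
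\end{claim}
\begin{proof}
By passing to a subspace, we may assume that $j=\dim U\le\sqrt r$. The images of $0$ and the vectors $\pm x_i$ with $i\in I$ form a symmetric set of nullity at most $j$. Its defect is at most $16r$ by Lemma \ref{lem:defect}, and all but $O(r)$ of its roots correspond to vectors in $M$. Hence
\[
r^2-O(r)\le\elem(M/U)\le(r-j)^2+cr,
\]
and so $j=O(1)$.
\end{proof}

\begin{claim}\label{claim:template}
There are a subspace $W$ of dimension $O(1)$ and a set $I\subseteq[t]$ of size $r-O(1)$ such that any five of the $x_i$ with $i\in I$ are independent modulo $W$, and every element of $M$ is spanned by a vector of the form
\[
y,\qquad x_i+y,\qquad\text{or}\qquad x_i\pm x_j,
\]
where $y\in W$ and $i,j$ are distinct members of $I$.
\end{claim}
\begin{proof}
Let $U$ be a maximal subspace that is spanned by elements and separates $[t]$. Then $\dim U=O(1)$. By maximality, each element outside $U$ is spanned by $x_i+u$ or $x_i\pm x_j+u$ with $u\in U$.

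Choose $I_0\subseteq[t]$ of size $t-O(1)$ so that the $x_i$ with $i\in I_0$ are independent modulo $U$. Take a maximal family of vectors $x_i\pm x_j+u$ in $M$ with $u\in U-\{0\}$, whose index pairs are disjoint subsets of $I_0$. These vectors are independent, and we claim that their span separates $I_0$. Indeed, suppose that a combination of them equals $x_a$ or $x_a\pm x_b$ with $a,b\in I_0$. Reducing modulo $U$ shows that the combination has just one term, and then that term has $u=0$, a contradiction. So the family has $O(1)$ members by Claim \ref{claim:separate}.

Remove their indices from $I_0$ to obtain $I$, and put $W=U+\spn(x_i:i\notin I)$. Every element now has one of the stated forms. While some set of at most five $x_i$ with $i\in I$ is dependent modulo $W$, remove their indices from $I$ and add their span to $W$. This preserves the stated forms and lowers the nullity of the family $(x_i:i\in I)$ modulo $W$. So it happens $O(1)$ times.
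\end{proof}

\begin{claim}\label{claim:joined}
If $x_i+y$ is in $M$, where $i\in I$ and $y\in W$, then $y$ is joined to $x_j$ for all but $O(1)$ indices $j\in I$.
\end{claim}
\begin{proof}
Put $f=x_i+y$. The lines contained in $W+\spn x_i$ contribute $O(1)$ to the loss of $f$. Let $L$ be any other long line through $f$. Its other points are nonzero and parallel modulo $W+\spn x_i$. By Claim \ref{claim:template}, there is an index $j\in I-\{i\}$ such that each of them is spanned by $x_i\pm x_j$ or by $x_j+y'$ with $y'\in W$. At most one has the last form, since $f\notin W+\spn x_j$. So $|L|-2$ is at most the number of the two vectors $x_i\pm x_j$ that span points of $L$, with equality only if $L$ has a point of the last form.

Thus the lines with a given index $j$ contribute at most $2$ to the loss. If they contribute $2$, then both $f-(x_i-x_j)=x_j+y$ and $(x_i+x_j)-f=x_j-y$ are in $M$. The claim follows because the loss is at least $2r-1$ and $|I|\le r$.
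\end{proof}

Let $Y$ consist of $0$ and all vectors $y$ as in Claim \ref{claim:joined}. The claim shows that $Y=-Y$. Each space $W+\spn x_j$ contains $O(1)$ elements, so double counting gives $|Y|=O(1)$. Put
\[
X=Y\cup\{\pm x_i:i\in I\}.
\]
Every element outside $W$ is a direction of $X$. An element in $W$ has large loss, so it is on a long line not contained in $W$. Two other points of that line are parallel modulo $W$, and hence have the form $x_i+y$ and $x_i+y'$. So the element is spanned by $y-y'$. Therefore $M$ is a restriction of $D(X)$, and $X$ has dimension $r$ and nullity $k=O(1)$.

It remains to show that $X$ is admissible. We will show that if $D(X)$ has a $U_{2,\ell+2}$-minor, then a random contraction of $M$ has one with positive probability.

Write $X=\{0,\pm z_1,\dots,\pm z_m\}$ with $m=r+k$, and let $R$ be its space of relations, with basis $\rho_1,\dots,\rho_k$. Each $z_a$ is joined to at least $3r/4$ of the $x_i$ with $i\in I$. So for all $a,b$ there are at least $r/2$ indices $j$ such that $z_j$ is joined to both $z_a$ and $z_b$. Let
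\[
\Omega=\{0,\pm\be_1,\dots,\pm\be_{k+2}\}\subseteq\bF^{k+2},
\]
and regard $\phi\in\Omega^m$ as the linear map $\bF^m\to\bF^{k+2}$ with $\be_i\mapsto\phi_i$.

Suppose that a two-dimensional contraction of $X$ has at least $\ell+2$ directions. It is obtained by contracting the images of $r-2$ independent roots. Factoring out a root either kills a coordinate or identifies two coordinates up to sign. So these roots span the kernel of a surjective map $\phi\in\Omega^m$, and the contraction lies in $\bF^{k+2}/\phi(R)$. Hence there are roots $\alpha_1,\dots,\alpha_{\ell+2}$ of $\bF^{k+2}$ for which the function
\[
\Theta(\phi)=\prod_{i<j}\det\bigl(\phi(\rho_1),\dots,\phi(\rho_k),\alpha_i,\alpha_j\bigr)
\]
is not identically zero on $\Omega^m$. It is a polynomial of degree at most $k\binom{\ell+2}2$ in the entries of $\phi$. By Lemma \ref{lem:SZ}, a uniformly random $\phi$ has $\Theta(\phi)\ne0$ with probability bounded below in terms of $\ell$. The following property fails with probability at most $m^2|\Omega|(1-1/|\Omega|)^{r/2}$, which tends to zero:
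\begin{quote}
$(*)$ For all $a,b\in[m]$ and $\omega\in\Omega$, there is an index $j$ such that $\phi_j=\omega$ and $z_j$ is joined to both $z_a$ and $z_b$.
\end{quote}
Fix $\phi$ that satisfies $(*)$ and has $\Theta(\phi)\ne0$, and let $U'$ be the image of $\ker\phi$ in $V$.

The space $U'$ is spanned by the vectors $z_a$ with $\phi_a=0$ and the vectors $z_a\mp z_b$ with $\phi_a=\pm\phi_b$. By $(*)$ with $\omega=\phi_a$, each of these is a combination of two vectors of $U'$ that are in $M$. So $U'$ is spanned by elements, and $M/U'$ is represented in $\bF^{k+2}/\phi(R)$. Each root of $\bF^{k+2}$ is a sum of two members of $\Omega$, so by $(*)$ it is the image of a vector $z_a+z_j$ in $M$. Since $\Theta(\phi)\ne0$, the matroid $M/U'$ has rank two, and $\alpha_1,\dots,\alpha_{\ell+2}$ give distinct points of it. This contradicts $M\in\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
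Put $p(r)=(r+k_\ell)^2-\gamma_\ell$. We saw in Section \ref{sec:examples} that $p(r)$ is attained for large $r$. Choose $r_0$ so that, for all $r\ge r_0$, Theorem \ref{thm:structure} holds, $p(r)\ge r^2$, and $p(r)>(r+k_\ell-1)^2$. An admissible set $X$ of dimension $r\ge r_0$ then has $|D(X)|\le p(r)$, with equality exactly when its nullity is $k_\ell$ and its defect is $\gamma_\ell$.

Let $M\in\cM$ be simple of large rank $r$, with $|M|\ge p(r)$. Starting from $N=M$, repeat the following step while $r(N)>r_0$: if some element has loss at most $2r(N)-2$, contract it and simplify. Since $p(j)-p(j-1)\ge2j-1$, each step increases $|N|-p(r(N))$ by at least one. By \eqref{eq:density}, the process cannot reach rank $r_0$ when $r$ is large. So it stops at a critical matroid $N$ of rank greater than $r_0$.

By Theorem \ref{thm:structure}, $N$ is a restriction of $D(X)$ for an admissible set $X$ of dimension $r(N)$. Thus $|N|\le|D(X)|\le p(r(N))$. It follows that no step was taken, that $M=D(X)$, and that $X$ has nullity $k_\ell$ and defect $\gamma_\ell$.
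\end{proof}

\section{The constants}\label{sec:constants}

In this section we prove Theorem \ref{thm:values}. We need a way to contract a symmetric set while identifying few of its points.

Fix a direction $A=\spn a$ of a symmetric set $X$. The \emph{columns} of $X$ are its nonempty intersections with cosets of $A$. We order each column so that $a$ points upward. Let $P=\spn(a,w)$ be such that $P/A$ is a direction of $X/A$. The \emph{layers} of $P$ are the nonempty intersections of $X$ with cosets of $P$. The columns in a layer are ordered by their $w$-coordinates, and the total number of consecutive pairs of columns is
\[
\pi(P)=|X/A|-|X/P|.
\]
Two points in different columns of a layer differ by a multiple of $w+sa$ for a unique \emph{slope} $s$. The directions with the largest and smallest slope, over all layers, are the \emph{extreme} directions of $P$.

\begin{lemma}\label{lem:extreme}
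Let $u$ be an extreme direction of $P$. A layer with columns $C_1,\dots,C_j$ becomes a column of $X/u$ in which the images of $C_1,\dots,C_j$ are stacked in order, overlapping at most in endpoints. This column has
\[
1+\sum_i(|C_i|-1)+g
\]
points, where $g$ counts the consecutive pairs of columns with no difference in direction $u$. The largest and smallest slopes give opposite orders.
\end{lemma}
\begin{proof}
Let $s$ be the slope of $u$. The point with coordinates $\alpha w+\beta a$ in the layer is sent to height $\beta-s\alpha$. If $s$ is largest, then $\beta'-s\alpha'\le\beta-s\alpha$ for any two points with $\alpha<\alpha'$. If $s$ is smallest, then the reverse inequality holds. In both cases equality means that the two points differ in direction $u$.
\end{proof}

In particular, every extreme direction $u$ of $P$ satisfies
\begin{equation}\label{eq:extreme}
|X|-|X/u|\le\pi(P).
\end{equation}
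Also, contracting $u$ does not decrease the quantity $|X|-|X/A|=\sum_C(|C|-1)$. We may repeat this until the dimension is one and then apply Lemma \ref{lem:ray}. So if $X$ is a contraction of an admissible set, then
\begin{equation}\label{eq:columns}
|X|-|X/A|\le2\nu\qquad\text{for every direction }A.
\end{equation}

\subsection{A linear bound}

\begin{proposition}\label{prop:linear}
Every admissible set $X$ has $k(X)\le41\nu$.
\end{proposition}
\begin{proof}
Fix a nonzero $a\in X$. We consider contractions $Y$ of $X$ in which $a$ remains nonzero, and always take columns in direction $a$. A column is \emph{trivial} if it has one point. The column and layer containing $0$ are \emph{central}; the central column has at least three points. A \emph{central plane} is a two-dimensional space spanned by $a$ and a point of $Y$. Its central layer has at least three columns, and its two extreme directions are distinct. Define
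\[
\Phi(Y)=\sum_{C\text{ nontrivial}}(2|C|-3),\qquad
\mu(Y)=\max_{P\text{ central}}(\pi(P)-2),
\]
where $\mu(Y)=0$ in dimension one. Then $\mu(Y)\ge0$, and $0\le\Phi(Y)\le4\nu$ by \eqref{eq:columns}.

Suppose that we contract an extreme direction of a central plane. By \eqref{eq:extreme}, this lowers $2k(Y)$ by at most $\mu(Y)$. By Lemma \ref{lem:extreme}, the contribution of each layer to $\Phi$ rises by at least its value of $g$. Put
\[
\Psi(Y)=2k(Y)+20\Phi(Y)+\mu(Y).
\]
We will show that if $Y$ has dimension at least two, then it has a proper contraction $Y'$, with $a$ still nonzero, such that $\Psi(Y')\ge\Psi(Y)$. In dimension one we have $\Psi\le82\nu$, so the proposition will follow.

Write $\mu=\mu(Y)$, and choose a central plane $P=\spn(a,w)$ with $\pi(P)=\mu+2$. Let $\sigma$ be the number of consecutive pairs of trivial columns. Call a column \emph{marked} if it is nontrivial, is not central, and shares its layer with another column. Let $\tau$ be the number of marked columns. The central column is in exactly two consecutive pairs, so $\mu\le\sigma+2\tau$.

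First suppose that $\sigma\ge\mu/5$. A pair of trivial columns determines only one slope. So contracting one of the two extreme directions of $P$ raises $\Phi$ by at least $\sigma/2\ge\mu/10$. Each of the other two terms of $\Psi$ falls by at most $\mu$, and we are done.

We may therefore assume that $\tau\ge2\mu/5>0$. Let $s$ be the largest slope in $P$. If it occurs only in the central layer, put $Y_1=Y$. Otherwise, choose $x,y$ in a non-central layer so that $y-x$ is a positive multiple of $w+sa$. Obtain $Y_1$ by contracting the extreme direction of $\spn(a,y)$ that stacks the central column above the column of $y$. Since $y\notin P$, this maps $P$ injectively onto a central plane of $Y_1$. There is now a point strictly above $y$ in its column, so the largest slope in $P$ exceeds $s$.

If $\mu(Y_1)\ge2\mu$, then $Y_1\ne Y$ and we may take $Y'=Y_1$. Otherwise, obtain $Y'$ from $Y_1$ by contracting the direction of largest slope in $P$. In passing from $Y$ to $Y'$, the first term of $\Psi$ falls by at most $3\mu$ and the last by at most $\mu$. So it suffices to prove that $\Phi$ rises by at least $\tau/2$.

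By construction, each non-central layer of $P$ in $Y$ maps injectively into a column of $Y'$. Let a column $C'$ of $Y'$ be formed from columns $C_1,\dots,C_j$ of $Y$, of which $n$ are nontrivial. By Lemma \ref{lem:extreme}, $|C'|\ge1+\sum_i(|C_i|-1)$, so their contribution to $\Phi$ does not fall. If $n\ge2$, then it rises by at least $n-1\ge n/2$. If $n=1$ and the nontrivial column $C_i$ is marked, then the layer of $C_i$ is not central. That layer injects into $C'$, so $|C'|>|C_i|$ and the contribution rises by at least two. Summing over $C'$ gives a rise of at least $\tau/2$.
\end{proof}

\subsection{Small values of \texorpdfstring{$\ell$}{l}}

A direction $u$ of $X$ is \emph{ordinary} if $|X/u|=|X|-2$. Contracting it preserves the nullity. A direction that comes from only one root is ordinary.

\begin{lemma}\label{lem:ordinary}
Let $X$ be a symmetric set with $2m+1$ points and dimension $d\ge3$. If $X$ has no ordinary direction, then $m\ge2d+2$, and so $k(X)\ge5$.
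\end{lemma}
\begin{proof}
Every direction comes from at least two roots. If $d=3$, then Theorem \ref{thm:directions} gives $m^2\ge2(4m-3)$. Since $m\ge3$, this forces $m\ge8$. Now let $d\ge4$, and let $A$ be any direction. By \eqref{eq:extreme}, an ordinary direction of $X/A$ would give one of $X$. So $X/A$ has none. As $|X/A|\le|X|-4$, the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
Part (i) follows from Example \ref{ex:line}, Proposition \ref{prop:linear}, and Lemmas \ref{lem:defect} and \ref{lem:down}.

For (ii), we have $\nu\le4$. Suppose that an admissible set has nullity at least $\nu$. By deleting pairs $\pm x_i$ outside a basis, we may assume that its nullity is $\nu$. By Lemma \ref{lem:ordinary}, we can contract ordinary directions until the dimension is two. The resulting set has $m=\nu+2$, so it has at least $2\nu+4\ge\ell+2$ directions by Theorem \ref{thm:directions}. This is a contradiction, and so $k_\ell=\nu-1$.

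For (iii), a set of nullity zero has defect zero, which settles $\ell\in\{3,4\}$. Let $\ell\in\{5,6\}$, and let $X$ be admissible of nullity one. After changing signs, its relation has nonnegative coefficients. Call the list of positive coefficients, up to order and scaling, the \emph{type} of $X$. It has at least two entries. We use Lemma \ref{lem:defect} to find the defect of each type.

If the type has two entries, then the four roots on those coordinates give one direction, so the defect is $3$.

Suppose that the type is $(a_1,a_2,a_3)$. Roots give a common direction in just two ways, up to relabelling. If $a_1=a_2$, then $\be_3$ and $\be_1+\be_2$ do so. If $a_3=a_1+a_2$, then $\be_1+\be_3$, $\be_2+\be_3$ and $\be_1-\be_2$ do so. The defect is therefore $3$ for the types $(1,1,1)$ and $(1,1,2)$, is $2$ for the other types $(a_1,a_2,a_1+a_2)$, and is at most $1$ otherwise. The three pairs in the relation span a plane with $9-\gamma(X)$ directions, so $\gamma(X)\ge8-\ell\ge2$. In particular, the three entries are equal or one is the sum of the other two.

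Finally, suppose that the type has at least four entries. Contracting $x_i$ deletes an entry, and contracting $x_i-x_j$ replaces two entries by their sum. So any four entries $a_1\le a_2\le a_3\le a_4$ give an admissible set of type $(a_1,a_2,a_3+a_4)$. The previous paragraph forces $a_3+a_4=a_1+a_2$, so all entries are equal. Five equal entries would give the excluded type $(1,2,2)$. Hence the type is $(1,1,1,1)$, which has defect $3$.

In every case $\gamma(X)\ge8-\ell$. The planar sets of types $(1,1,1)$ and $(1,2,3)$ are rational and have six and seven directions, respectively. So $\gamma_5=3$ and $\gamma_6=2$.
\end{proof}

\section{Future Work}\label{sec:future}

\subsection{The linear term}

We expect Example \ref{ex:line} to have the largest possible nullity for every $\ell$.

\begin{conjecture}\label{conj:k}
For all $\ell\ge3$ we have $k_\ell=\lfloor\frac{\ell-3}2\rfloor$. Equivalently, every real symmetric set of dimension at least two and nullity $k$ has a two-dimensional contraction with at least $2k+4$ directions.
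\end{conjecture}

The proof for $\ell\le10$ does not extend as it stands, because ordinary directions need not exist. Consider the integer points of $[-35,35]\times[-63,63]\times[-60,60]$. Contracting a primitive difference $v$ lowers the number of points by $(71-|v_1|)(127-|v_2|)(121-|v_3|)$. Up to signs, this equals $2$ only for $(69,126,120)$, $(70,125,120)$ and $(70,126,119)$, and none of these is primitive.

\subsection{Small rank}

Some lower bound on $r$ is needed in Theorem \ref{thm:main}. The root system $H_3$ gives a real rank-$3$ matroid with $15$ points, each on six lines, while the formula for $\ell=5$ gives $13$. In rank three, Problem \ref{prob:Kung} is Dirac's problem on the number of connecting lines through a point, whose conjectured answer remains open; see \cite{KL}.

\begin{problem}
Does Theorem \ref{thm:main} hold once $r$ exceeds an absolute constant?
\end{problem}

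\subsection{Oriented matroids}

Boretsky and Walsh \cite{BW} also pose Problem \ref{prob:Kung} for orientable matroids with no $U_{2,\ell+2}$-minor. Our examples give lower bounds for that class, but our upper bound relies on coordinates and an inner product.

\begin{problem}
For fixed $\ell$ and large $r$, is the maximum for orientable matroids equal to the maximum for $\bR$-representable matroids?
\end{problem}

\end{document}
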